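\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\cR}{\mathcal R}

\title{Finite-Sample Confidence Sets for Ranks from Multinomial Data:\\ Correcting Only for the Unresolved Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Polls and other data on choices are often summarized by ranking $p$ categories. Bazylik, Mogstad, Romano, Shaikh and Wilhelm obtain finite-sample confidence sets for these ranks by applying Holm's method to exact binomial tests. For simultaneous inference, their correction factor always exceeds $p(p-1)/2$, however much of the ranking is already clear. We show that it can be lowered to $K(d-1)$, where $K$ is the number of categories whose rank is still undetermined and $d$ is the number of categories spanned by the comparison. Unobserved categories add at most two to either number. The resulting confidence sets are valid for every sample size and every probability vector at all confidence levels of at least 90\%, and they are contained in the Holm sets for every data set. The cutoffs cannot be raised by a constant factor. At every probability vector without ties, the new sets determine the ranking from a sample whose size is optimal up to a universal constant, whereas the Holm sets can lose a factor of order $\log p$. We also obtain a uniform improvement of the two-sided marginal confidence sets.
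\end{abstract}

\section{Introduction}

A poll that asks each respondent to name one party produces a ranking of the parties. Typically some parts of this ranking are clear and others are not: two parties may be close at the top, and several may be indistinguishable at the bottom. A confidence set for the ranks should pay for multiple comparisons in the unclear parts, but there is little reason for it to keep paying for the rest.

\citet{BMRSW}, henceforth BMRSW, construct confidence sets for ranks that are valid in finite samples when the data are multinomial. They test the hypotheses $\theta_j\le\theta_k$ about the category probabilities with exact conditional binomial tests and combine the tests by the method of \citet{Holm}. Of the two hypotheses attached to a pair of categories, at most one is ever rejected, and the other stays in Holm's denominator. For simultaneous inference on $p$ categories, the cutoff for the $p$-values therefore stays below $2\alpha/(p(p-1))$, even when a single pair is left to decide.

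Our main result is that the same $p$-values may be compared with $\alpha/(K(d-1))$. Here $K$ is the number of categories whose rank has not yet been determined, and $d$ is the number of categories whose counts lie between the two being compared, inclusive. When one pair is left, the cutoff is $\alpha/2$, as if the other categories did not exist. We prove finite-sample validity for $\alpha\le1/10$ with no condition on the probabilities. The first round of the procedure is valid for all $\alpha\le 1/2$ and already makes every claim that Holm's method makes. Cutoffs of this kind are easily justified for hypotheses of equality. The difficulty is that ranks also require the direction of every claimed difference to be correct.

We complement this result in three ways. First, we show that the cutoffs are sharp to first order in $\alpha$. Second, we improve the two-sided confidence sets of BMRSW for an arbitrary set of categories, including their marginal sets. Third, we determine up to a universal constant the sample size that any valid confidence set needs to pin down the ranking, and show that ours attains it while the Holm set does not. In the Greater Melbourne data of BMRSW, our simultaneous set determines two ranks exactly, whereas the simultaneous Holm set determines none.

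The closest work is BMRSW, which builds on \citet{MRSW}. The form of our cutoffs comes from the literature on multiple range tests. The levels $\alpha/(p(d-1))$ are those of \citet{Ryan}; see also \citet{Welsch}. Passing the level of resolved groups on to unresolved ones is an idea of Peritz (see \citealp{BG}), and is related to \citet{Shaffer86} and \citet{GS}. These works control errors about equalities. Directional control is known for stepwise tests under independence and in some special dependent cases, such as three normal means \citep{Shaffer80,Finner,GR}. \citet{AGZ} set stepdown range tests aside in their construction of confidence sets for ranks because directional control had not been proved. Their sequential method, like that of BMRSW, retains all reversed hypotheses. The anytime-valid sets of \citet{KH} likewise average over at least $p(p-1)/2$ pairwise comparisons.

\citet{HF} show that multinomial ranks can be verified from the top without any correction, but their procedure stops at the first adjacent pair that is not significant. We use their device of conditioning on the sum of two counts and on all other counts. Bounding each hypothesis's share of the error conditionally on such a statistic is in the spirit of \citet{FL}.

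Section~\ref{sec:main} describes the confidence sets and states their validity. Section~\ref{sec:size} studies the required sample size, and Section~\ref{sec:app} contains the application. The proofs are in the appendices.

\section{Main Results}\label{sec:main}

\subsection{Setup and Notation}

Let $J=\{1,\dots,p\}$ with $p\ge2$, and let $X=(X_1,\dots,X_p)$ be multinomial with parameters $n$ and $\theta$. Ties and zeros in $\theta$ are allowed. The rank of category $j$ is $r_j=1+\#\{k:\theta_k>\theta_j\}$. Given $J_0\subseteq J$, we seek $R_n=\prod_{j\in J_0}R_{n,j}$ such that
\begin{equation}\label{eq:cov}
P\{r_j\in R_{n,j}\ \text{for all } j\in J_0\}\ge1-\alpha\qquad\text{for all }\theta .
\end{equation}
A \emph{claim} is an ordered pair $(j,k)$, read as $\theta_j>\theta_k$. It is \emph{false} if $\theta_j\le\theta_k$. Given a set $\cR$ of claims, call $\{j,k\}$ \emph{decided} if $(j,k)$ or $(k,j)$ belongs to $\cR$, and put
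\begin{equation}\label{eq:set}
R_{n,j}=\bigl\{1+\#\{k:(k,j)\in\cR\},\ \dots,\ p-\#\{k:(j,k)\in\cR\}\bigr\}.
\end{equation}
If no claim is false, then $r_j\in R_{n,j}$ for every $j$. So \eqref{eq:cov} follows from
\begin{equation}\label{eq:fwer}
P\{\cR\text{ contains a false claim}\}\le\alpha\qquad\text{for all }\theta.
\end{equation}

Write $B_s$ for a binomial variable with $s$ trials and success probability $1/2$, and let
\[
Q(v,w)=P\{B_{v+w}\le w\},\qquad \hat p_{j,k}=Q(X_j,X_k).
\]
Given all counts other than $X_j$ and $X_k$, the variable $X_k$ is binomial with $X_j+X_k$ trials and success probability $\theta_k/(\theta_j+\theta_k)$. Hence $\hat p_{j,k}$ is a valid $p$-value for $\theta_j\le\theta_k$. Algorithm 2.1 of BMRSW applies Holm's method to these $p$-values for all ordered pairs that meet $J_0$, and then forms \eqref{eq:set}. We denote the resulting two-sided confidence set by $R_n^{\rm Holm}$.

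\subsection{Simultaneous Confidence Sets for Ranks}

Let $J_0=J$. Call a category \emph{empty} if its count is zero. We measure a set $S\subseteq J$ by counting at most two of its empty members:
\[
\|S\|_x=\#\{l\in S:x_l>0\}+\min\bigl\{2,\ \#\{l\in S:x_l=0\}\bigr\}.
\]
The subscript is dropped when $x=X$. For $X_j>X_k$, define the \emph{window} $W_{j,k}(X)=\{l:X_k\le X_l\le X_j\}$, its size $d_{j,k}=\|W_{j,k}(X)\|\ge2$, and
\[
q_{j,k}=\max\bigl\{(d_{j',k'}-1)\,\hat p_{j',k'}:\ X_{j'}\ge X_j,\ X_{k'}\le X_k\bigr\}.
\]

\begin{algorithm}\label{alg:sim}\hfill
\begin{enumerate}
\item Set $t=0$ and $U_0=J$.
\item In round $t$, make the claims $\cR_t=\{(j,k):X_j>X_k,\ q_{j,k}\le\alpha/\|U_t\|\}$.
\item Let $U_{t+1}$ be the set of categories that belong to a pair left undecided by $\cR_t$. If $U_{t+1}$ is nonempty and differs from $U_t$, increase $t$ by one and return to Step 2.
\item Otherwise set $\cR=\cR_t$ and form $R_n$ as in \eqref{eq:set}.
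\end{enumerate}
\end{algorithm}

The sets $U_t$ decrease and the sets $\cR_t$ increase. With $K=\|U_t\|$, a pair is claimed when it and every pair enclosing it have a $p$-value of at most $\alpha/(K(d-1))$, each with its own window size $d$.

\begin{theorem}\label{thm:main}
Let $\alpha\le1/10$. For all $n$ and $p$, Algorithm~\ref{alg:sim} satisfies \eqref{eq:fwer}, and hence \eqref{eq:cov} with $J_0=J$. If the algorithm is stopped after round $0$, the same holds for all $\alpha\le1/2$.
\end{theorem}

The proof spreads one unit of weight over the pairs whose counts are in the wrong order. It then shows that the probability of an error at a given pair is at most $\alpha$ times that pair's expected weight. The delicate case is a count so extreme that it overtakes other categories, because this creates many wrongly ordered pairs at once. We give those pairs no weight there, and use a binomial tail inequality to show that they can do without it.

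The next theorem shows that nothing is lost relative to BMRSW.

\begin{theorem}\label{thm:nest}
Let $\alpha\le1/2$ and $J_0=J$. For every value of $X$, each claim made by Holm's method belongs to $\cR_0$. In particular, $R_n\subseteq R_n^{\rm Holm}$.
\end{theorem}

Moreover, the cutoffs leave no constant factor to spare.

\begin{theorem}\label{thm:sharp}
Let $2\le d\le K\le p$, with $d$ dividing $K$. There is a $\theta$ at which Algorithm~\ref{alg:sim} satisfies
\[
\lim_{\alpha\to0}\ \lim_{n\to\infty}\ \alpha^{-1}P\{r_j\notin R_{n,j}\text{ for some }j\}=1 .
\]
If the cutoff for this particular $(K,d)$ is multiplied by a constant $c>1$, then \eqref{eq:cov} fails for small $\alpha$ and large $n$.
\end{theorem}

As in BMRSW, projection gives a confidence set for the $\tau$-best categories.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main}, the set $\{j:\min R_{n,j}\le\tau\}$ contains $\{j:r_j\le\tau\}$ with probability at least $1-\alpha$. It is contained in the corresponding set based on Holm's method.
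\end{corollary}

\begin{remark}[Unobserved Categories]
Since $\|J\|\le n+2$, the correction is bounded in terms of the sample alone. Once two categories are empty, listing further options that nobody chose changes no claim among the others.
\end{remark}

\subsection{Marginal Confidence Sets for Ranks}

Now let $J_0$ be any nonempty subset of $J$, and let $M$ be the number of unordered pairs that meet $J_0$. For a marginal confidence set, $M=p-1$. When $N$ of these pairs are undecided, Holm's method uses the cutoff $\alpha/(M+N)$. We replace $M+N$ by a number between $2N$ and $2N+2\alpha$.

\begin{algorithm}\label{alg:marg}\hfill
\begin{enumerate}
\item Set $N=M$.
\item Claim every $(j,k)$ that meets $J_0$ and satisfies
\[
\hat p_{j,k}\le\frac{\alpha}{2N+2\alpha(1-N/M)} .
\]
\item Let $N$ be the number of undecided pairs that meet $J_0$. If $N$ has decreased and is positive, return to Step 2. Otherwise form $R_n$ as in \eqref{eq:set}.
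\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:marg}
For all $n$, $p$, $J_0$ and $\alpha\in(0,1)$, Algorithm~\ref{alg:marg} satisfies \eqref{eq:fwer}, and hence \eqref{eq:cov}. If $\alpha\le1/2$, then $R_n\subseteq R_n^{\rm Holm}$ for every value of $X$.
\end{theorem}

\begin{remark}[Gaussian Critical Values]
One might hope to go further and calibrate the exact $p$-values by their Gaussian limit under ties. For marginal sets this is invalid. Let $Z_1,\dots,Z_p$ be independent standard normal, and let $c_p$ be the $(1-\alpha)$-quantile of $\max_k|Z_1-Z_k|/\sqrt2$. Then $c_p^2\sim\log p$, so the implied cutoff is $1-\Phi(c_p)=p^{-1/2+o(1)}$.

Take $\theta$ uniform and $n=\lfloor0.9\,p\log p\rfloor$. The events $\{X_k=0\}$ are negatively correlated, and the expected number of empty categories is $p^{0.1+o(1)}$. So, with probability tending to one, some $k$ is empty and $X_1=(0.9+o(1))\log p$. Then $\hat p_{1,k}=2^{-X_1}\le p^{-0.6}$, and $(1,k)$ is claimed. By continuity the same happens at a nearby $\theta$ with $r_1=p$, where the coverage probability thus tends to zero.
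\end{remark}

\begin{remark}[What Is Not Proved]
We do not know whether the later rounds of Algorithm~\ref{alg:sim} are valid for $\alpha>1/10$, or whether the term $2\alpha(1-N/M)$ in Algorithm~\ref{alg:marg} can be dropped. Nor do we know whether quantiles of the Gaussian range may replace the cutoffs of Algorithm~\ref{alg:sim} in finite samples. We offer no improvement of one-sided marginal bounds.
\end{remark}

\section{The Sample Size Needed to Resolve a Ranking}\label{sec:size}

Let $h_j=\min_{k\ne j}|\sqrt{\theta_j}-\sqrt{\theta_k}|$ be the distance from category $j$ to its nearest competitor, and order these distances as $h_{(1)}\le\dots\le h_{(p)}$. Throughout this section $J_0=J$ and $\alpha\le1/10$.

\begin{theorem}\label{thm:power}
Let $h>0$, and suppose that $n\max\{h,h_{(m)}\}^2\ge32\log(m/\alpha)$ for $m=1,\dots,p$. Then, with probability at least $1-\alpha$, Algorithm~\ref{alg:sim} claims every $(j,k)$ with $\sqrt{\theta_j}-\sqrt{\theta_k}\ge h$.
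\end{theorem}

Thus the price of multiplicity depends on how many categories have a close competitor, and ties elsewhere in the ranking are permitted. When $\theta$ has no ties, there is a matching lower bound. Say that $R_n$ \emph{identifies the ranking} if $R_{n,j}=\{r_j\}$ for all $j$, and let
\[
H(\theta)=\max_{1\le m\le p}\frac{\log(m/\alpha)}{h_{(m)}^2}.
\]

\begin{theorem}\label{thm:opt}
Suppose the entries of $\theta$ are distinct.
\begin{enumerate}
\item[(i)] If $n\ge32H(\theta)$, Algorithm~\ref{alg:sim} identifies the ranking with probability at least $1-\alpha$.
\item[(ii)] If any confidence set satisfying \eqref{eq:cov} identifies the ranking with probability at least $1/2$ at $\theta$, then $n\ge H(\theta)/43$.
\item[(iii)] If $R_n^{\rm Holm}$ does so, then $n\ge\log\bigl(p(p-1)/(8\alpha)\bigr)/(4h_{(1)}^2)$.
\end{enumerate}
\end{theorem}

For example, suppose one race is much closer than the others, in that $p\ge3$ and $h_{(3)}^2\ge h_{(1)}^2\log p$. Then $H(\theta)\le\log(e/\alpha)/h_{(1)}^2$. For fixed $\alpha$, the Holm set needs a sample that is larger by a factor of order $\log p$.

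\section{Ranking Political Parties in Greater Melbourne}\label{sec:app}

The shares that BMRSW report for the 234 respondents in Greater Melbourne correspond to the counts in Table~\ref{tab:mel}. Like them, we take $J$ to be these seven categories, and we set $\alpha=0.05$. The three middle comparisons have $p$-values
\[
Q(75,42)\approx0.0015,\qquad Q(21,6)\approx0.0030,\qquad Q(42,21)\approx0.0056 .
\]
Holm's method claims the first and then stops at the cutoff $0.05/27\approx0.0019$. In round $0$ of Algorithm~\ref{alg:sim}, the cutoff for adjacent categories is $0.05/7\approx0.0071$, and all three are claimed. The ranks of ``No party'' (42 respondents) and the Greens (21 respondents) are thereby determined with simultaneous 95\% confidence.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
Count & 87 & 75 & 42 & 21 & 6 & 2 & 1\\
\midrule
Holm & 1--2 & 1--2 & 3--4 & 3--5 & 4--7 & 5--7 & 5--7\\
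Algorithm~\ref{alg:sim} & 1--2 & 1--2 & 3 & 4 & 5--7 & 5--7 & 5--7\\
\bottomrule
\end{tabular}
\caption{Simultaneous 95\% confidence sets for the ranks in Greater Melbourne.}\label{tab:mel}
\end{table}

\appendix
\numberwithin{equation}{section}

\section{Binomial Inequalities}

\begin{lemma}\label{lem:basic}
Let $w,y\ge0$ and $i\ge1$ be integers.
\begin{enumerate}
\item[(a)] $Q(v,w)$ is nonincreasing in $v$ and nondecreasing in $w$. Also $Q(w+1,w)=1/2$, and $Q(w+i,w)$ is nondecreasing in $w$.
\item[(b)] $Q(w+2i-1,w)\le2Q(w+i,w)^2$.
\item[(c)] Let $Y$ be binomial with $s$ trials and success probability at least $1/2$. If $\eta\ge0$ and $\eta=1$ on $\{0,\dots,y\}$, then
\[
P\{Y\le y\}\le\frac{P\{B_s\le y\}}{E\,\eta(B_s)}\,E\,\eta(Y).
\]
\item[(d)] $P\{B_s\le y\mid B_s\le y+i\}$ is nonincreasing in $s$ for $s\ge y+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_w$ be the number of heads before the $(w+1)$st tail in fair coin tossing. Then $Q(v,w)=P\{T_w\ge v\}$, which gives the monotonicity in $v$ and $w$. Symmetry gives $Q(w+1,w)=1/2$. With $s=2w+i$,
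\[
Q(w+1+i,w+1)-Q(w+i,w)=\tfrac14\bigl(P\{B_s=w+1\}-P\{B_s=w\}\bigr)\ge0 .
\]
This proves (a). The negative binomial variable $T_w$ has a log-concave mass function and hence a log-concave survival function. So $Q(w+1,w)\,Q(w+2i-1,w)\le Q(w+i,w)^2$, which is (b).

For (c), the likelihood ratio $\lambda$ of $Y$ to $B_s$ is nondecreasing. Therefore
\[
P\{Y\le y\}\le\lambda(y)P\{B_s\le y\},\qquad E[\eta(Y);Y>y]\ge\lambda(y)E[\eta(B_s);B_s>y],
\]
and (c) follows by cross-multiplication. The same argument proves (d), because $\binom{s+1}{u}/\binom su$ increases in $u$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $K\ge2$, $g\ge0$, $\delta\ge1$, $y\ge0$ and $v$ be integers with
\[
Q(y+\delta,y)\le\alpha/K,\qquad v-y\ge\max\{2\delta+4,\ (g+1)\delta\}.
\]
Suppose that $\alpha\le1/10$, or that $\alpha\le1/2$ and $g=0$. Then, with $s=v+y$,
\[
\rho\equiv\frac{P\{B_s\le y\}}{P\{B_s\le y+\delta+1\}}\le\frac{2\alpha}{(K+g)(K+g-1)} .
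\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(d), $\rho$ does not decrease when $s$ is lowered to $2y+2\delta+3$, where its denominator equals $1/2$. By parts (a) and (b),
\[
\rho\le2Q(y+2\delta+3,y)\le4Q(y+\delta,y)^2\le4\alpha^2/K^2 .
\]
Put $T=(K+g)(K+g-1)$. This bound suffices if $2\alpha T\le K^2$, which includes the case $g=0$, $\alpha\le1/2$.

Assume now that $2\alpha T>K^2$ and $\alpha\le1/10$. Then $(K+g)^2>5K^2$, so $g\ge K+1\ge3$. The function $T/K=K+2g-1+g(g-1)/K$ decreases in $K$ on $[2,g-1]$, so $T/K\le(g+1)(g+2)/2$. Since $2\alpha/T>(K/T)^2$, it is enough to show that
\begin{equation}\label{eq:goal}
\rho\le\bigl((g+1)(g+2)/2\bigr)^{-2}.
\end{equation}

We have $2^{-\delta}=Q(\delta,0)\le Q(y+\delta,y)\le1/20$, so $\delta\ge5$. Let $m=2y+\delta$. Every atom of $B_m$ has mass at most $\sqrt{2/(\pi m)}$, and hence
\[
0.9\le1-2Q(y+\delta,y)=P\{y<B_m<y+\delta\}\le(\delta-1)\sqrt{2/(\pi m)} .
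\]
Thus $m\le0.8(\delta-1)^2$, and
\begin{equation}\label{eq:ybound}
y+\delta/2+1\le0.4(\delta-1)^2+1\le0.4(\delta^2-1).
\end{equation}
Put $D=v-y-\delta-1$, so that $D\ge g\delta-1\ge g(\delta-1)$. The ratio $P\{B_s=u\}/P\{B_s=u+\delta+1\}$ increases in $u$, so $\rho$ is at most its value at $u=y$. Therefore
\[
\frac1\rho\ge\prod_{i=1}^{\delta+1}\Bigl(1+\frac{D}{y+i}\Bigr)
\ge\Bigl(1+\frac{D}{y+\delta/2+1}\Bigr)^{\delta+1}
\ge\Bigl(1+\frac{2.5\,g}{\delta+1}\Bigr)^{\delta+1}
\ge\Bigl(1+\frac{5g}{12}\Bigr)^{6}.
\]
The second inequality uses the convexity of $u\mapsto\log(1+D/u)$, the third uses \eqref{eq:ybound}, and the last uses $\delta+1\ge6$. Finally,
\[
\Bigl(1+\frac{5g}{12}\Bigr)^3-\frac{(g+1)(g+2)}2=g\Bigl(\frac{125g^2}{1728}+\frac g{48}-\frac14\Bigr)>0\qquad\text{for }g\ge2,
\]
which gives \eqref{eq:goal}.
\end{proof}

\section{Proofs of the Main Results}

Fix $\theta$, and let $x$ range over the vectors of nonnegative integers with sum $n$. An ordered pair $(j,k)$ with $j\ne k$ is an \emph{inversion at $x$} if $\theta_j\le\theta_k$ and $x_j\ge x_k$. Let $V(x)$ be the set of categories that belong to an inversion at $x$. For $e=(j,k)$, an \emph{$e$-line} is the set of all $x$ with given values of the counts other than $x_j$ and $x_k$.

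\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: assigning each error to one pair.}
Call a category \emph{visible} at $x$ if it is nonempty, or if it has the largest probability among the empty categories, with ties broken by index. At most one empty category is visible.

Suppose the algorithm makes a false claim at $x$. Let $t$ be the first round in which it does so, and put $U(x)=U_t$. Among the false claims in $\cR_t$, select by a fixed rule one, $e=(j,k)$, for which $x_j-x_k$ is largest and $k$ is visible. This is possible because $q_{j,k}$ depends on $j$ and $k$ only through their counts, so an empty $k$ can be replaced by the visible one. Let $A_e$ be the set of $x$ at which $e$ is selected. The sets $A_e$ partition the error event.

For $x\in A_e$, with $K=\|U(x)\|_x$, we have
\begin{align}
&Q(x_j,x_k)\le\frac{\alpha}{K(\|W_e(x)\|_x-1)},\label{F1}\\
&x_l>x_j\ \Rightarrow\ \theta_l>\theta_k,\qquad x_l<x_k\ \Rightarrow\ \theta_l<\theta_j,\label{F2}\\
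&W_e(x)\subseteq V(x)\subseteq U(x),\label{F3}\\
&Q(\max\{x_l,x_m\},\min\{x_l,x_m\})\le\alpha/K\quad\text{for } m\notin U(x),\ l\ne m.\label{F4}
\end{align}
Here \eqref{F1} holds because $e\in\cR_t$. If \eqref{F2} failed, then $(l,k)$ or $(j,l)$ would be a false claim in $\cR_t$ with a larger difference of counts. For \eqref{F3}, any $l\in W_e(x)\setminus\{j,k\}$ forms an inversion $(j,l)$ or $(l,k)$, and no inversion is decided before round $t$. For \eqref{F4}, the pair $\{l,m\}$ was decided in round $t-1$, and $\|U_{t-1}\|_x\ge K$.

\emph{Step 2: weights.}
If an $e$-line meets $A_e$, where $e=(j,k)$, its \emph{anchor} is the point of $A_e$ on it with the largest $k$th count. Let $x$ lie on such a line, and let $a>b$ be the counts of $j$ and $k$ at the anchor. For $l\notin\{j,k\}$, say that $e$ \emph{blocks}
\[
(j,l)\ \text{ at $x$ if }\ a<x_l\le x_j,\qquad\text{and}\qquad (l,k)\ \text{ at $x$ if }\ x_k\le x_l<b .
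\]
In either case $x_k<b<a<x_j$. By \eqref{F2}, a blocked pair is an inversion between categories with different probabilities.

An inversion is \emph{active} at $x$ if both its members are visible and no pair blocks it. Let $G(x)$ be the undirected graph formed by the active inversions, and let $\nu$ be its number of nonisolated vertices. Give the edge $\{j,k\}$ the weight
\[
\frac1\nu\Bigl(\frac1{\deg j}+\frac1{\deg k}\Bigr).
\]
If there is an edge, these weights sum to one. For an active inversion $e=(j,k)$, let $w_e(x)$ be the weight of its edge if $x_j>x_k$, and half of that weight if $x_j=x_k$. For every other pair let $w_e(x)=0$. Both orientations of an edge can be inversions only if the two counts are equal, so $\sum_e w_e(x)\le1$.

It therefore suffices to prove that, for every pair $f$ and every $f$-line $L$ of positive probability that meets $A_f$,
\begin{equation}\label{eq:line}
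P\{X\in A_f\mid L\}\le\alpha\,E[w_f(X)\mid L].
\end{equation}
Averaging over lines and summing over $f$ then gives \eqref{eq:fwer}.

Fix $f=(f_1,f_2)$ and $L$. Let $z$ be the anchor of $L$, and put
\[
v=z_{f_1},\qquad y=z_{f_2},\qquad s=v+y,\qquad Y=X_{f_2}.
\]
Given $L$, the variable $Y$ is binomial with $s$ trials and success probability at least $1/2$, and $X\in A_f$ implies $Y\le y$.

\emph{Step 3: a lower bound on the weight.}
Suppose $f$ is active at $x\in L$, and let $l\notin W_f(z)$. If $z_l>v$, then $\theta_l>\theta_{f_2}\ge\theta_{f_1}$ by \eqref{F2}, and $x_l>x_{f_2}$. So the only inversion that $l$ can form with $f_1$ or $f_2$ is $(f_1,l)$, and $f$ blocks it. Likewise, if $z_l<y$, the only possible inversion is $(l,f_2)$, and $f$ blocks it.

Hence all neighbors of $f_1$ and $f_2$ in $G(x)$ lie in $W_f(z)$. Every edge that avoids $f_1$ and $f_2$ is also an inversion at $z$, so by \eqref{F3} all nonisolated vertices lie in $V(z)$.

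At most two categories are empty at $z$ and visible at $x$, namely $f_2$ and the visible empty category of $x$. So any set $S$ has at most $\|S\|_z$ members that are visible at $x$. It follows that the edge of $f$ has weight at least
\[
\omega\equiv\frac{2}{\|V(z)\|_z\,(\|W_f(z)\|_z-1)}\le1 .
\]

\emph{Step 4: reduction to a fair coin.}
Let $x^0$ be the point of $L$ at which $f_2$ is empty. This is the only point of $L$ with $x_{f_1}\ge x_{f_2}$ at which a member of $f$ can be invisible. If $f_2$ is invisible there, put $\varepsilon=P\{X=x^0\mid L\}$ and note that $x^0\notin A_f$. Otherwise put $\varepsilon=0$.

We shall find a function $\eta\ge0$, equal to one on $\{0,\dots,y\}$, such that $w_f(x)\ge\omega\,\eta(x_{f_2})$ on $L$, except at $x^0$ when $f_2$ is invisible there, and such that
\begin{equation}\label{eq:null}
P\{B_s\le y\}\le\alpha\omega\,E\,\eta(B_s).
\end{equation}
Lemma~\ref{lem:basic}(c) and $\alpha\omega\le1$ then give \eqref{eq:line}:
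\[
P\{X\in A_f\mid L\}\le P\{Y\le y\mid L\}-\varepsilon\le\alpha\omega\bigl(E[\eta(Y)\mid L]-\varepsilon\bigr)\le\alpha E[w_f(X)\mid L].
\]

\emph{Step 5: $f$ is blocked nowhere on $L$.}
Take $\eta(u)=\mathbf 1\{u<s/2\}+\frac12\mathbf 1\{u=s/2\}$. Step 3 gives the required bound on $w_f$. Since $E\,\eta(B_s)=1/2$, inequality \eqref{eq:null} follows from \eqref{F1} and \eqref{F3} at $z$.

\emph{Step 6: $f$ is blocked somewhere on $L$.}
Among the points of $L$ at which $f$ is blocked, let $x$ have the smallest $f_2$th count, and call this count $y'$. Then $y'\le s/2$. Take $\eta(u)=\mathbf 1\{u\le y'-1\}$, so that Step 3 again gives the required bound on $w_f$.

Let $e=(j,k)$ block $f$ at $x$. Let $z'$ be the anchor of the $e$-line through $x$, and write $a=z'_j$, $b=z'_k$, $U=U(z')$ and $K=\|U\|_{z'}$. There are two cases.
\begin{itemize}
\item If $f=(j,l)$, then $y'=x_l\ge a+1$. Since $\theta_k\ge\theta_j$, \eqref{F2} at $z$ gives $y\le z_k=x_k\le b-1$.
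\item If $f=(l,k)$, then $x_l\le b-1$. Since $\theta_j\le\theta_k$, \eqref{F2} at $z$ gives $v\ge z_j=x_j\ge a+1$. Moreover $y'-y=v-x_l$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:geom}
y'-y\ge a-b+2,\qquad y<b<a<v .
\end{equation}
In particular $\eta=1$ on $\{0,\dots,y\}$. Also, $z$ and $z'$ agree outside $\{j,k,l\}$. The counts of $j,k,l$ lie in $[y,v]$ at $z$, and in $(y,v]$ at $z'$.

Let $\Gamma=\{m\notin U:\ y\le z'_m\le v\}$ and $g=|\Gamma|$. A category $m$ with $z'_m\notin[y,v]$ compares with every other category in the same way at $z$ as at $z'$. If such an $m$ belongs to $V(z)$, it therefore belongs to $V(z')\subseteq U$. Hence $V(z)\subseteq U\cup\Gamma$. Every category that is empty at $z'$ is empty at $z$, so $\|S\|_z\le\|S\|_{z'}$ for all $S$. Thus $\|V(z)\|_z\le K+g$, and by \eqref{F3},
\begin{equation}\label{eq:omega}
\omega\ge\frac2{(K+g)(K+g-1)} .
\end{equation}

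Let $\delta$ be the least $i\ge1$ with $Q(y+i,y)\le\alpha/K$. By Lemma~\ref{lem:basic}(a), integers $u>u'\ge y$ with $Q(u,u')\le\alpha/K$ differ by at least $\delta$. By \eqref{F1} and \eqref{F4} at $z'$, this applies to any two of the $g+2$ numbers $a$, $b$ and $z'_m$, $m\in\Gamma$. All of them lie in $[y,v]$, so $v-y\ge(g+1)\delta$. By \eqref{eq:geom}, we also have $y'-1\ge y+\delta+1$ and $v-y\ge2(y'-y)\ge2\delta+4$. Lemma~\ref{lem:key} and \eqref{eq:omega} now give
\[
\frac{P\{B_s\le y\}}{E\,\eta(B_s)}\le\frac{P\{B_s\le y\}}{P\{B_s\le y+\delta+1\}}\le\frac{2\alpha}{(K+g)(K+g-1)}\le\alpha\omega ,
\]
which is \eqref{eq:null}.

If the algorithm is stopped after round $0$, then $U=J$ and $g=0$, so Lemma~\ref{lem:key} applies for all $\alpha\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
If $X_j\le X_k$, then $\hat p_{j,k}>1/2$, and Holm's method does not claim $(j,k)$. Suppose it claims $(j,k)$, and let $D=|W_{j,k}(X)|\ge d_{j,k}$. Every unordered pair has an orientation whose $p$-value exceeds $1/2$. For pairs inside $W_{j,k}(X)$, both orientations have $p$-values of at least $\hat p_{j,k}$. So the number of hypotheses whose $p$-value is at least $\hat p_{j,k}$ is no smaller than
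\[
\binom p2+\binom D2=p(D-1)+\binom{p-D+1}2\ge p(d_{j,k}-1).
\]
Hence $(d_{j,k}-1)\hat p_{j,k}\le\alpha/p$. Every pair enclosing $(j,k)$ has a $p$-value of at most $\hat p_{j,k}$, so it is also claimed and satisfies the same bound. Therefore $q_{j,k}\le\alpha/p\le\alpha/\|J\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\theta$ be positive, with $K/d$ groups of $d$ equal entries and no other ties. With probability tending to one, no category is empty, the counts of categories with different probabilities are correctly ordered, and all such pairs are claimed in round $0$. On this event, a false claim occurs if and only if one of the $K(d-1)$ ordered pairs within groups has a $p$-value of at most $\alpha/(K(d-1))$. Any false claim $(j,k)$ then makes $\min R_{n,k}$ exceed $r_k$.

Within groups, the statistics $\Phi^{-1}(1-\hat p_{j,k})$ converge jointly to standard normal variables with correlations of at most $1/2$. As $\alpha\to0$, the limiting probability that two given ones both pass the cutoff is $o(\alpha)$. The first two Bonferroni inequalities show that the limiting error probability is $\alpha(1+o(1))$. If the cutoff is multiplied by $c$, the same argument gives at least $c\alpha(1+o(1))$.
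\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marg}]
Only pairs that meet $J_0$ are considered. At each $x$ with an error, select one false claim from the first round that contains one, and define $A_e$ and anchors as above. Give equal weights, summing to one, to the unordered pairs that form an inversion at $x$. Define $w_e(x)$ from these weights as before, halving when the two counts are equal. Visibility and blocking are not used. It again suffices to prove \eqref{eq:line}.

Use the notation $f,L,z,v,y,s,Y$ from Step 2, and let $N$ be the number of undecided pairs at the start of the round in which $f$ is claimed at $z$. Let $x\in L$ satisfy $y\le x_{f_2}\le x_{f_1}$. A pair that forms an inversion at $x$ either forms an inversion at $z$ or has both of its counts at $z$ in $[y,v]$. In the first case it is among the $N$ undecided pairs, because all earlier claims are true. In the second case it is among them because both of its $p$-values are at least $Q(v,y)$.

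So the edge of $f$ has weight at least $1/N$ at such $x$, and at least $1/M$ when $x_{f_2}\le y$. Write $Q_0=Q(v,y)$ and $P_0=P\{Y\le y\mid L\}$. Lemma~\ref{lem:basic}(c), with $\eta$ as in Step 5, gives $E[\eta(Y)\mid L]\ge P_0/(2Q_0)$. Hence
\[
\alpha E[w_f(X)\mid L]\ge P_0\,\alpha\Bigl(\frac{1/(2Q_0)-1}{N}+\frac1M\Bigr)\ge P_0 .
\]
The last inequality is equivalent to $Q_0\le\alpha/(2N+2\alpha(1-N/M))$, which holds because $f$ is claimed at $z$. This proves \eqref{eq:line}.

For the inclusion, note that $2N+2\alpha(1-N/M)\le M+N$ when $\alpha\le1/2$. If Algorithm~\ref{alg:marg} stops with $N>0$ undecided pairs, the smallest unclaimed $p$-value thus exceeds $\alpha/(M+N)$. This is Holm's cutoff after $M-N$ rejections, so Holm's method makes no additional claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\xi_j=\sqrt{X_j/n}$ and $m(u)=\#\{j:h_j\le u\}$. The hypothesis implies $nu^2\ge32\log(m(u)/\alpha)$ whenever $u\ge h$ and $m(u)\ge1$. We use the binomial inequality $P\{|\xi_j-\sqrt{\theta_j}|\ge c\}\le2e^{-nc^2}$ of \citet{Okamoto}. It shows that
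\[
|\xi_j-\sqrt{\theta_j}|\le\max\{h,h_j\}/4\qquad\text{for all }j,
\]
except with probability at most $2\sum_m(\alpha/m)^2\le\alpha$. We work on this event.

Let $D\ge h/2$, and suppose $|\xi_l-\xi_{l'}|\le D$ for some $l'\ne l$. The distance $\Delta=|\sqrt{\theta_l}-\sqrt{\theta_{l'}}|$ is at least $h_l$ and $h_{l'}$, so $\Delta\le D+\max\{h,\Delta\}/2$. This gives $h_l\le\Delta\le2D$. Hence at most $m(2D)$ categories have another category within distance $D$ on the $\xi$ scale.

Now let $D=\xi_j-\xi_k\ge h/2$. Then $d_{j,k}\le m(2D)$, and Hoeffding's inequality gives
\[
\hat p_{j,k}\le\exp\Bigl(-\frac{(X_j-X_k)^2}{2(X_j+X_k)}\Bigr)\le e^{-nD^2/2}\le\Bigl(\frac{\alpha}{m(2D)}\Bigr)^4 .
\]
The same holds for enclosing pairs, whose $D$ is no smaller. So $q_{j,k}\le\alpha/m(2D)$.

Suppose that some pair with $D\ge h/2$ is undecided when the algorithm stops, and choose the one with the largest $D$. Every member of the final set $U_t=U_{t+1}$ has another category within distance $D$. So $\|U_t\|\le m(2D)$, and the pair would have been claimed, a contradiction. Finally, $\sqrt{\theta_j}-\sqrt{\theta_k}\ge h$ implies $\xi_j-\xi_k\ge h/2$.
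\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Part (i) is Theorem~\ref{thm:power} with $h=h_{(1)}$.

Let $\theta_j>\theta_k$ be a pair at distance $h_{(1)}$, and obtain $\theta'$ by replacing both entries with their average. The Kullback--Leibler divergence of $\theta$ from $\theta'$ is at most $(\theta_j-\theta_k)^2/(\theta_j+\theta_k)\le2h_{(1)}^2$. By the data processing inequality, if an event has probability at least $1/2$ under $\theta$ and at most $\epsilon$ under $\theta'$, then
\begin{equation}\label{eq:two}
nh_{(1)}^2\ge\tfrac14\log\bigl(1/(4\epsilon)\bigr).
\end{equation}
If $R_n^{\rm Holm}$ identifies the ranking, then $\hat p_{j,k}\le2\alpha/(p(p-1))$. This event has probability at most $2\alpha/(p(p-1))$ under $\theta'$, so \eqref{eq:two} proves (iii).

For (ii), let $B$ be the event that $R_n$ consists only of the vector of ranks under $\theta$. The rank of $k$ is different under $\theta'$, so $P_{\theta'}(B)\le\alpha$. Since $\alpha\le1/10$, \eqref{eq:two} gives $\log(1/\alpha)\le11nh_{(1)}^2$. Fix $m$ and write $u=h_{(m)}$. It remains to show that $\log m\le32nu^2$. For $m<10$ this follows from $\log m\le\log(1/\alpha)$, so let $m\ge10$.

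At least $m/2$ pairs that are adjacent in the true ranking are at distance at most $u$. Hence there is a set $\Lambda$ of at least $m/2-1$ categories $l$ such that $\theta_l\le1/2$ and the next smaller entry $\theta_{l^-}$ is within distance $u$. Put $a_l=\theta_{l^-}-\theta_l\in[-1/2,0)$. Obtain $\theta^l$ by replacing $\theta_l$ with $\theta_{l^-}$ and dividing the vector by $1+a_l$. This changes the rank of $l^-$, so $P_{\theta^l}(B)\le\alpha$. For distinct $l,l'\in\Lambda$, summing over $i$ with $\theta_i>0$,
\[
\sum_i\frac{\theta^l_i\theta^{l'}_i}{\theta_i}=\frac{1+a_l+a_{l'}}{(1+a_l)(1+a_{l'})}\le1,\qquad
\sum_i\frac{(\theta^l_i)^2}{\theta_i}\le1+\frac{a_l^2/\theta_l}{(1+a_l)^2}\le1+16u^2 .
\]
So the uniform mixture of the laws $P_{\theta^l}$ has $\chi^2$ divergence at most $(e^{16nu^2}-1)/|\Lambda|$ from $P_\theta$. Its total variation distance from $P_\theta$ is at least $1/2-\alpha\ge0.4$, so this divergence is at least $0.64$. Thus
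\[
e^{16nu^2}\ge1+0.64(m/2-1)\ge\sqrt m ,
\]
which gives $\log m\le32nu^2$. Adding the two bounds yields $\log(m/\alpha)\le43nh_{(m)}^2$ for every $m$.
\end{proof}

\end{document}
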